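\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Nonexistence for the least gradient problem]
{A short proof that the least gradient problem in the disk can fail to have a solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, by integration by parts, that a nonzero $L^1$ function carried by the standard fat Cantor set on the circle is never the trace of a function of least gradient in the disk. This gives a short proof of a theorem of Spradlin and Tamasan.
\end{abstract}

\maketitle

\section{Introduction}

Sternberg, Williams and Ziemer \cite{SWZ} studied the minimization of total variation among functions with given boundary values. For the open unit disk $\D\subset\mathbb{C}=\mathbb{R}^2$, with boundary $\Sp$, the problem reads
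\begin{equation}\label{prob}
\min\Big\{\int_\D|Du|:\ u\in BV(\D),\ u|_\Sp=f\Big\},
\end{equation}
where $|Du|$ is the total variation measure of $u$ and $u|_\Sp$ is its trace. By their results, \eqref{prob} has a solution whenever $f$ is continuous. Every $f\in L^1(\Sp)$ is the trace of some function in $BV(\D)$, but Spradlin and Tamasan \cite{ST} found one, the characteristic function of a fat Cantor set, for which the minimum is not attained. We give a new proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm1}
There is a compact set $C\subset\Sp$ of length $1/2$ such that \eqref{prob} has no solution for any nonzero $f\in L^1(\Sp)$ that vanishes outside $C$. In particular, it has no solution for $f=\chi_C$.
\end{theorem}

The earlier proofs known to us are of two kinds. In \cite{ST}, the infimum is bounded above by $\|f\|_{L^1(\Sp)}$. The matching lower bound is obtained along an infinite tree of triangles and trapezoids, and a further argument excludes equality. Dos Santos \cite{DS} extends this method to $C^2$ domains, using a vector field adapted to the triangles and a strategy that he credits to Mironescu. G\'orny \cite[Example 4.7]{G1}, \cite[Section 3]{G3} instead solves \eqref{prob} at each finite stage of the Cantor construction, and shows by comparison that a solution for the limiting datum would vanish; see also Kline \cite[Section 3]{Kl}. This second route is shorter, but it rests on an existence theorem for discontinuous data, on the Bombieri--De Giorgi--Giusti theorem about level sets, and on the structure of perimeter minimizers in the plane.

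We keep the outline of \cite{ST}, and take for $C$ the set used in \cite{G1,Kl}. Both the geometric construction and the study of equality are replaced by one weighted inequality, Lemma~\ref{lem2}. Its proof needs only the Gauss--Green formula, and no result about functions of least gradient.

Testing against divergence-free fields is standard in this subject \cite{MRS}. So is obtaining such fields, in the plane, by rotating the gradients of Lipschitz functions \cite{G2}. The extension formula we use is McShane's \cite{McS}. The step that we have not found in earlier work is to compose the Lipschitz function with $z\mapsto z^2/2$, which makes the lower bound strict at once.

\section{Proof of Theorem~\ref{thm1}}

Let $K_0=[0,1]$, and obtain $K_{n+1}$ by deleting an open interval of length $4^{-n-1}$ from the middle of each of the $2^n$ equal intervals that make up $K_n$. The intersection $K=\bigcap_n K_n$ is the Smith--Volterra--Cantor set. Its length is
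\[
\Hm(K)=1-\sum_{n=0}^\infty 2^n4^{-n-1}=\frac12 .
\]
Put $C=\{e^{it}:t\in K\}$. Fix a nonzero $f\in L^1(\Sp)$ vanishing outside $C$, and any $u\in BV(\D)$ with trace $f$.

The infimum in \eqref{prob} is at most $\|f\|_{L^1(\Sp)}$. This bound is classical \cite[Theorem 2.16, Remark 2.17]{Gi}, and a short proof is included in the Appendix. It is therefore enough to show that
\begin{equation}\label{goal}
\|f\|_{L^1(\Sp)}<\int_\D|Du|.
\end{equation}

Our tool is the Gauss--Green formula \cite[Theorem 2.10]{Gi}: if $v\in BV(\D)$, $X\in C^1(\mathbb{R}^2;\mathbb{R}^2)$, and $\nu$ is the outer unit normal, then
\[
\int_\Sp (v|_\Sp)\,X\cdot\nu\,d\Hm=\int_\D v\,\dv X\,dx+\int_\D X\cdot Dv .
\]
Recall that $v=|u|$ belongs to $BV(\D)$, has trace $|f|$, and satisfies $|Dv|\le|Du|$ as measures. Hence
\begin{equation}\label{green}
\left|\int_\Sp|f|\,X\cdot\nu\,d\Hm-\int_\D|u|\,\dv X\,dx\right|\le\int_\D|X|\,|Du| .
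\end{equation}
The idea is to apply \eqref{green} to divergence-free fields with $|X(z)|\le|z|$ whose normal components tend weakly to $1$ on $C$. The first lemma gives the property of $K$ that makes this possible.

\begin{lemma}\label{lem1}
If $0\le s\le t\le1$, then $\Hm(K\cap[s,t])\le\sin(t-s)$.
\end{lemma}

\begin{proof}
We may assume that the left side is positive. Since the sine increases on $[0,1]$, we may also shrink $[s,t]$ so that $s,t\in K$. Put $\ell=t-s>0$, and let $n$ be the last index for which $s$ and $t$ lie in the same interval of $K_n$. Then $\ell\le2^{-n}$, and $[s,t]$ contains a deleted interval of length $4^{-n-1}\ge\ell^2/4$. Thus
\[
\Hm(K\cap[s,t])\le\ell-\frac{\ell^2}{4}\le\ell-\frac{\ell^3}{6}\le\sin\ell. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
With $f$ and $u$ as above,
\begin{equation}\label{weighted}
\|f\|_{L^1(\Sp)}\le\int_\D|z|\,|Du| .
\end{equation}
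\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $F(t)=\Hm(K\cap[0,t])$. By Lemma~\ref{lem1},
\[
|F(t)-F(s)|\le\sin|t-s|=\big|\tfrac12e^{2it}-\tfrac12e^{2is}\big| ,\qquad s,t\in[0,1].
\]
Therefore the $1$-Lipschitz function
\[
\psi(w)=\min_{0\le s\le1}\Big(F(s)+\big|w-\tfrac12e^{2is}\big|\Big),\qquad w\in\mathbb{C},
\]
satisfies $\psi(\tfrac12e^{2it})=F(t)$ for $t\in[0,1]$. Mollifying $\psi$ gives smooth $1$-Lipschitz functions $\psi_k$ that converge uniformly to $\psi$. Set
\[
\phi_k(z)=\psi_k(z^2/2),\qquad g_k(t)=\phi_k(e^{it}).
\]
By the chain rule, $|\nabla\phi_k(z)|\le|z|$ and $|g_k'|\le1$. Moreover, $g_k\to F$ on $[0,1]$.

The field $X=(\partial_2\phi_k,-\partial_1\phi_k)$ is divergence free, satisfies $|X(z)|\le|z|$, and has normal component $g_k'(t)$ at $e^{it}$. Since $f$ vanishes outside $C$, \eqref{green} gives
\begin{equation}\label{approx}
\int_0^1|f(e^{it})|\,g_k'(t)\,dt\le\int_\D|z|\,|Du| .
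\end{equation}
Finally, $\int_0^1hg_k'\,dt\to\int_Kh\,dt$ for every $h\in L^1(0,1)$. Indeed, for $h=\chi_{[a,b]}$ this says that $g_k(b)-g_k(a)\to F(b)-F(a)$, and the general case follows because step functions are dense in $L^1(0,1)$ and $|g_k'|\le1$. So the left side of \eqref{approx} tends to $\int_K|f(e^{it})|\,dt=\|f\|_{L^1(\Sp)}$.
\end{proof}

Since $f\neq0$, \eqref{weighted} shows that the finite measure $|Du|$ on $\D$ is not zero. As $|z|<1$ at every point of $\D$, we obtain
\[
\|f\|_{L^1(\Sp)}\le\int_\D|z|\,|Du|<\int_\D|Du| .
\]
This is \eqref{goal}, and Theorem~\ref{thm1} follows. \hfill$\square$

\medskip

The argument also covers the original example of \cite{ST}. We used only that $K$ has positive length and that the gap cut from an interval of length $L$ has length at least $L^2/4$. The set in \cite{ST} has positive length and is built from an arc of length $1$. Its arcs of generation $n$ have length $\theta_n=2^{-n}\prod_{j=1}^n(1-2^{-j})$, so the gaps cut from them have length $\theta_n-2\theta_{n+1}=2^{-n-1}\theta_n\ge\theta_n^2/2$.

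\section{Appendix: The Upper Bound}

For completeness, we derive the classical bound on the infimum from \eqref{green}, which is valid for every $u\in BV(\D)$ and its trace $f$.

\begin{lemma}\label{lem3}
Let $u\in BV(\D)$ have trace $f$. Then the functions $u_n=|z|^nu$, $n\ge3$, belong to $BV(\D)$, have trace $f$, and satisfy
\[
\limsup_{n\to\infty}\int_\D|Du_n|\le\|f\|_{L^1(\Sp)} .
\]
\end{lemma}

\begin{proof}
The first two claims hold because $|z|^n$ is of class $C^1$ and equals $1$ on $\Sp$. The field $X=|z|^{n-1}z$ has $\dv X=(n+1)|z|^{n-1}$, and $X\cdot\nu=1$ on $\Sp$. The product rule, followed by \eqref{green} for this field, gives
\[
\int_\D|Du_n|\le\int_\D|z|^n|Du|+n\int_\D|z|^{n-1}|u|\,dx
\le\|f\|_{L^1(\Sp)}+2\int_\D|z|^n|Du| .
\]
The last integral tends to $0$ by dominated convergence.
\end{proof}

\end{document}
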